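\documentclass[aip,jmp,amsmath,amssymb]{revtex4-1}
\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\db}{\bar\partial}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Optimal asymptotic expansions of the Verblunsky coefficients for varying weights of finite smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain asymptotic expansions of the Verblunsky coefficients for the weight $e^{-nV}$ on the unit circle, when the equilibrium measure is regular and $V$ belongs to the H\"older class $C^r$. For every $r>3/2$ we find the exact order of the remainder, and for $r=3/2$ we show that there is no rate of convergence. If the support is one arc, the modulus of the coefficients expands in powers of $n^{-2}$; with four bounded derivatives the remainder is $O(n^{-7/3})$. The potential need not be even, and supports with several arcs are included.
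\end{abstract}

\keywords{Polynomials orthogonal on the unit circle, varying weights, Verblunsky coefficients, unitary matrix models.}
\maketitle

\section{Introduction}

Let $V$ be a lower semicontinuous function on the unit circle with values in $(-\infty,+\infty]$, written as a function of the angle $\lambda\in[-\pi,\pi]$. We consider the monic polynomials $\Phi_k^{(n)}$ of degree $k$ defined by
\[
\int_{-\pi}^{\pi}\Phi_k^{(n)}(e^{i\lambda})e^{-ij\lambda}e^{-nV(\lambda)}d\lambda=0,\qquad 0\le j<k,
\]
and their Verblunsky coefficients $\alpha_k^{(n)}=\Phi_k^{(n)}(0)$. These numbers determine the five-diagonal matrix of multiplication by $e^{i\lambda}$ [\onlinecite{CMV}]. Their behavior for $t=k/n$ near $1$ is an input for the edge analysis of unitary matrix models in [\onlinecite{P2}]. Our goal is to expand $\alpha_k^{(n)}$ in this regime as far as the smoothness of $V$ permits.

The answer involves the equilibrium measure $\mu_t$, the probability measure that minimizes
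\[
\frac1t\int V\,d\mu-\iint\log|e^{i\lambda}-e^{i\lambda'}|\,d\mu(\lambda)d\mu(\lambda').
\]
For the potentials considered here it is characterized by the property that
\[
u_t(\lambda)=V(\lambda)/t-2\int\log|e^{i\lambda}-e^{i\lambda'}|\,d\mu_t(\lambda')
\]
is minimal at every point of $\sigma_t=\mathrm{supp}\,\mu_t$ (see [\onlinecite{ST}]).

On the real line, the recurrence coefficients of regular analytic potentials have complete expansions [\onlinecite{DKMVZ}], which can be arranged in powers of $n^{-2}$ in the one-interval case [\onlinecite{BI}], [\onlinecite{KT}]; see also [\onlinecite{APS}]. For non-analytic potentials the leading asymptotics of the polynomials was found in [\onlinecite{MM2}], assuming two Lipschitz derivatives, and under weaker assumptions in [\onlinecite{LL}], [\onlinecite{DY}]. On the circle, $V=-\gamma\cos\lambda$ was studied in [\onlinecite{BDJ}], and non-analytic potentials with full support in [\onlinecite{MM1}]. For a non-analytic potential and one arc, the best result we know of is due to Poplavskyi [\onlinecite{P1}]. He assumes that $V$ is even, has four bounded derivatives near $\sigma_1=[-\theta,\theta]$ and satisfies Condition C2 below. Writing the density of $\mu_1$ as $(4\pi^2)^{-1}P(\lambda)\sqrt{\cos\lambda-\cos\theta}$, he proves that for $|m|<\varepsilon n$
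\begin{equation}\label{old}
\alpha_{n+m}^{(n)}=(-1)^{n+m}s\cos\Big(\frac\theta2+\frac{\pi\sqrt2}{P(\theta)\sin(\theta/2)}\frac mn+r_{n,m}\Big),
\end{equation}
with $r_{n,m}=O(\log^{11}n\,(n^{-4/3}+m^2/n^2))$ and an undetermined sign $s=\pm1$.

We write $C^r$ for $C^{j,\gamma}$, where $r=j+\gamma$ and $0<\gamma\le1$. Thus four bounded derivatives correspond to $r=4$. Our conditions are the following.

\medskip\noindent\textbf{Condition C1.} \textit{The set $\sigma_1$ is a union of $q\ge1$ disjoint closed arcs of positive length, contained in $(-\pi,\pi)$.}

\noindent\textbf{Condition C2.} \textit{On $\sigma_1$ the measure $\mu_1$ has a density comparable to the square root of the distance to the nearest end point, and $u_1>\min u_1$ outside $\sigma_1$.}

\noindent\textbf{Condition C3.} \textit{$V$ is of class $C^r$ in a neighborhood of $\sigma_1$, with $r>3/2$.}
\medskip

Unless the support is the whole circle, a rotation places it inside $(-\pi,\pi)$. Conditions C1--C3 persist for $V/t$ with $t$ near $1$ (Lemma~\ref{l:eq}). If $q=1$, we write $\sigma_t=[\lambda_-(t),\lambda_+(t)]$ and $\theta_t=(\lambda_+-\lambda_-)/2$. Put
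\[
\E_r(n)=\begin{cases}n^{1-r},&3/2<r<2,\\ n^{-1}\log n,&r=2,\\ n^{-(2r-1)/3}\log n,&r=\frac72,\frac{13}2,\frac{19}2,\dots,\\ n^{-(2r-1)/3}&\text{for all other }r>2.\end{cases}
\]
The main result is the following theorem.

\begin{theorem}\label{t:one}
Let $V$ satisfy C1--C3 with $q=1$. There are $\varepsilon>0$ and continuous functions $A_j$ such that, uniformly for $t=k/n\in[1-\varepsilon,1+\varepsilon]$,
\begin{equation}\label{main}
|\alpha_k^{(n)}|=\sum_{0\le 2j<(2r-1)/3}\frac{A_j(t)}{n^{2j}}+O(\E_r(n)).
\end{equation}
Here $A_0=\cos(\theta_t/2)$ and, if $r>7/2$,
\begin{equation}\label{A1}
A_1=-\frac{\sin^2(\theta_t/2)}{48\cos(\theta_t/2)}\,\frac{d^2}{dt^2}\log\frac{|\lambda_+'\lambda_-'|\sin^2(\theta_t/2)}{\cos^4(\theta_t/2)}.
\end{equation}
If $V$ is even, then $\alpha_k^{(n)}=(-1)^k|\alpha_k^{(n)}|$ for large $n$.
\end{theorem}

\begin{corollary}\label{c:four}
If $V$ is even and satisfies C1--C3 with $q=1$ and $r=4$, then
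\[
\alpha_k^{(n)}=(-1)^k\big(\cos(\theta_t/2)+A_1(t)n^{-2}+O(n^{-7/3})\big).
\]
In particular, \eqref{old} holds with $s=1$ and $r_{n,m}=O((1+m^2)/n^2)$.
\end{corollary}

\begin{remark}
For $V=-\gamma\cos\lambda$ and $t<\gamma$ we get $A_0=(1-t/\gamma)^{1/2}$ and $A_1=-t/(16\gamma^3A_0^5)$. So the order $n^{-2}$ of $r_{n,0}$ is attained.
\end{remark}

The next theorem includes the argument of $\alpha_k^{(n)}$ and allows several arcs. Let $\Omega_t\in\mathbb R^{q-1}$ list the $\mu_t$-masses to the right of the $q-1$ inner gaps, and put
\[
\E_r'(n)=\begin{cases}n^{-2(r-1)/3}\log n,&r=\frac52,\frac{11}2,\frac{17}2,\dots,\\ n^{-2(r-1)/3}&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{t:many}
Let $V$ satisfy C1--C3. There are $\varepsilon>0$ and continuous functions $B_j$ on $[1-\varepsilon,1+\varepsilon]\times(\mathbb R/\mathbb Z)^{q-1}$ such that, uniformly for $t=k/n\in[1-\varepsilon,1+\varepsilon]$,
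\begin{equation}\label{many}
\alpha_k^{(n)}=(-1)^ke^{ik\int\lambda\,d\mu_t}\Big(\sum_{0\le j<2(r-1)/3}\frac{B_j(t,k\Omega_t)}{n^j}+O(\E_r'(n))\Big).
\end{equation}
Here $B_0=(N(-i)^{-1}N(i))_{11}$, where $N$ is the theta-function matrix defined by \eqref{jumps}. For $q=1$, $B_0=\cos(\theta_t/2)$.
\end{theorem}

Neither the remainders nor the threshold $3/2$ can be improved.

\begin{theorem}\label{t:sharp}
(i) For every $r>3/2$ there is $V\in C^r$ satisfying C1--C2 with $q=1$ for which the remainder in \eqref{main} at $k=n$ is not $o(\E_r(n))$. If $r\ne\frac72,\frac{13}2,\dots$, then $V$ can be chosen even.

(ii) For every $r>3/2$ there is $V\in C^r$ satisfying C1--C2 with $q=1$ for which the remainder in \eqref{many} at $k=n$ is not $o(\E_r'(n))$.

(iii) For every sequence $\gamma_n\to0$ there is an even $V\in C^{3/2}$ satisfying C1--C2 with $q=1$ such that $\big||\alpha_n^{(n)}|-\cos(\theta_1/2)\big|>\gamma_n$ for infinitely many $n$.
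\end{theorem}

We do not treat equilibrium measures with singular points.

The proof in [\onlinecite{P1}] rests on the string equations. We use instead the steepest descent analysis of [\onlinecite{DKMVZ}], in the $\db$ form introduced by McLaughlin and Miller [\onlinecite{MM1}], [\onlinecite{MM2}]. We compare the Riemann--Hilbert problem with an exactly solved model that has the same Taylor polynomials at the end points, and we estimate the discrepancy in a norm adapted to the model. For one arc, the largest part of the discrepancy is off-diagonal in a suitable basis and drops out of $|\alpha_k^{(n)}|$ to first order. This accounts for the difference between $\E_r$ and $\E_r'$. The same basis gives the expansion in $n^{-2}$, by the parity argument of Kuijlaars and Tibboel [\onlinecite{KT}].

Section~\ref{s:basic} contains the proofs of the theorems. The technical statements used there are proved in Section~\ref{s:aux}.

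\section{Proof of the main results}\label{s:basic}

Below $z=x+iy$, double signs refer to $\pm y>0$, $\sigma_3=\mathrm{diag}(1,-1)$, and $E_{12},E_{21}$ are matrix units. The constants $c,C>0$ do not depend on $k$ or $t$. We fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

We pass to the real line by $x=\tan(\lambda/2)$, denote by $\mu,\sigma,u$ the images of $\mu_t,\sigma_t,u_t$, and set
\[
Q(x)=V(2\arctan x)/t+\log(1+x^2),\qquad g(z)=\int\log(z-x)\,d\mu(x).
\]
Since $|e^{i\lambda}-e^{i\lambda'}|^2=4(x-x')^2/((1+x^2)(1+x'^2))$, there is a constant $\ell$ with $Q-2\re g+\ell=u-\min u$ on $\mathbb R$.

We need an almost analytic extension of $Q$ (cf. [\onlinecite{Dy}]). Let $Q_0\in C^r(\mathbb R)$ be the product of $Q$ and a fixed cutoff equal to $1$ near $\sigma$. Take $\psi\in C_c^\infty(\mathbb R)$ with $\psi(-s)=\overline{\psi(s)}$ and $\int s^j\psi\,ds=i^j$ for $0\le j\le r$, and put
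\[
\widetilde Q(z)=\chi(4|y|)\int Q_0(x+ys)\psi(s)\,ds,\qquad \phi=\widetilde Q-2g+\ell .
\]
The integral continues polynomials of degree at most $r$ analytically. Hence Taylor's formula gives
\begin{equation}\label{ext}
|\db\widetilde Q|\le C|y|^{r-1},\qquad|\db\partial_x\widetilde Q|\le C|y|^{r-2}.
\end{equation}
For $\sigma=\bigcup_j[e_{2j-1},e_{2j}]$, let $d(z)=\min_j|z-e_j|$, $\Delta(z)=\mathrm{dist}(z,\sigma)$, and
\begin{equation}\label{h}
X(z)=\prod_j(z-e_j)^{1/2}\sim z^q,\qquad\omega=\frac{\db\partial_x\widetilde Q}{X},\qquad h(z)=\frac1\pi\iint\frac{\omega(\zeta)}{z-\zeta}\,dA(\zeta).
\end{equation}
If $q=1$ we write $\sigma=[a,b]$, $\theta=\theta_t$ and $\beta(z)=((z-b)/(z-a))^{1/4}$. As $\arg(i-x)=(\pi+\lambda)/2$, we have $\beta(\pm i)=\sqrt\nu\,e^{\pm i\theta/4}$ with some $\nu>0$.

\begin{lemma}\label{l:eq}
Under C1--C3 the following holds for $|t-1|\le\varepsilon$ and small $\delta>0$.

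(a) The set $\sigma$ consists of $q$ intervals, whose end points are $C^1$ functions of $t$. The function $h$ is continuous in $(z,t)$ and does not vanish on $\sigma$. We have $\partial_x\phi=Xh$ and $d\mu=(2\pi i)^{-1}X_+h\,dx$, and $u-\min u\ge c$ for $\Delta\ge\delta$.

(b) Let $\Delta(z)\le2\delta$ and $|y|\le d(x)$. Then $\re\phi\le-c\Delta\sqrt d$ if $x\in\sigma$, and $\re\phi\ge c\Delta\sqrt d$ if $x\notin\sigma$.

(c) For each end point $e$ there is a real polynomial $h_e$ of degree less than $r-3/2$, continuous in $t$, such that $h-h_e=O(|z-e|^{r-3/2})$, provided $r-3/2$ is not an integer. If $l=r-3/2$ is an integer, then
\[
h-h_e=c_e(|z-e|)(z-e)^l+O(|z-e|^l),
\]
where $c_e(\delta)=O(1)$ and $|c_e(s)-c_e(s')|\le C|\log(s/s')|$ for $s,s'\le\delta$.

(d) If $q=1$, the derivatives of the end points in $t$ satisfy
\begin{equation}\label{speed}
t(b-a)h(b)b'=4\nu^{-1}\cos\frac\theta2,\qquad t(b-a)h(a)a'=-4\nu\cos\frac\theta2,
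\end{equation}
and $a,b\in C^{j+1}$ whenever $r>j+3/2$.

The same holds, with the same constants, for every potential that is $\varepsilon$-close to $V$ in $C^r$ on a fixed neighborhood of $\sigma_1$ and exceeds $\min(V,1/\varepsilon)-\varepsilon$ elsewhere. The end points, $h$ and $h_e$ depend continuously on the potential.
\end{lemma}

For $y\neq0$ define the cutoff functions
\[
\eta(z)=\chi(2|y|/d(x))\,\chi(\Delta(z)/\delta),\qquad\eta_1=\eta\mathbf 1_{x\in\sigma},\qquad\eta_2=\eta\mathbf 1_{x\notin\sigma}.
\]
Then $|\nabla\eta|\le C/d$, and $\Delta\ge cd$ on the support of $\nabla\eta$. On $\mathbb R$ put $\eta=\chi(\Delta/\delta)$ and $w=\eta e^{-kQ}$. Let $Y$ be the matrix of [\onlinecite{FIK}] for the weight $w$. It is analytic off $\mathbb R$, has determinant $1$, and
\[
Y_+=Y_-(I+wE_{12}),\qquad Y(z)=(I+O(1/z))z^{k\sigma_3}.
\]
Its first column is $(\pi_k,-2\pi i\,\pi_{k-1}/\|\pi_{k-1}\|^2)^T$, where $\pi_j$ are the monic orthogonal polynomials of $w$.

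\begin{lemma}\label{l:red}
Let $M=Y(-i)^{-1}Y(i)$ and $\alpha=M_{11}$. Then $M_{22}=\bar\alpha$ and $\alpha_k^{(n)}=\alpha+O(e^{-ck})$.
\end{lemma}

Now set
\[
T=e^{-k\ell\sigma_3/2}Ye^{-k(g-\ell/2)\sigma_3},\qquad L=I\mp\eta_1e^{k\phi}E_{21}\mp\tfrac12\eta_2e^{-k\phi}E_{12},\qquad S=TL.
\]
The jump matrix of $T$ is $e^{k(\phi_+-\phi_-)\sigma_3/2}+\eta e^{-k(\phi_++\phi_-)/2}E_{12}$. With $\Omega(x)=\mu([x,\infty))$ we have $\phi_+-\phi_-=-4\pi i\Omega$, and $\phi_++\phi_-=0$ on $\sigma$. Multiplying out, we get
\begin{equation}\label{jumps}
S_+=S_-\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \text{on }\sigma,\qquad S_+=S_-e^{-2\pi ik\Omega\sigma_3}\ \text{on }\mathbb R\setminus\sigma,\qquad S(\infty)=I.
\end{equation}
Off $\mathbb R$ we have $\db S=SW$, where $W=L^{-1}\db L=\db L$.

There is a unique matrix $N$, analytic off $\mathbb R$ and $O(d^{-1/4})$ at the end points, that satisfies \eqref{jumps}. It is given in [\onlinecite{DKMVZ}] in terms of theta functions; see also [\onlinecite{KM}]. It has determinant $1$, and away from the end points it depends continuously on them and on the phases $k\Omega$ modulo $1$. For $q=1$,
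\[
\widehat N=\beta^{-\sigma_3},\qquad\text{where}\quad\widehat A:=UAU^{-1},\quad U=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}.
\]

In the disc $O_e=\{|z-e|<\delta\}$ around an end point $e$ put
\[
f(z)=\Big(\frac34\int_e^zXh_e\,ds\Big)^{2/3},\qquad\xi=k^{2/3}f,\qquad\phi^\circ=\frac43f^{3/2}\mp2\pi i\Omega(e).
\]
The map $f$ is conformal, and positive on $O_e\cap(\mathbb R\setminus\sigma)$. Let $L^\circ$ be $L$ with $\phi^\circ$ in place of $\phi$. Put $W^\circ=\db L^\circ$ in the discs and $W^\circ=0$ elsewhere. Finally, let $D=\min(d,1)+k^{-2/3}$.

\begin{lemma}\label{l:model}
For large $k$ there is a bounded matrix $S^\circ$ with determinant $1$, continuous off $\mathbb R$, which satisfies \eqref{jumps} and $\db S^\circ=S^\circ W^\circ$. It has the following properties.

(a) Outside the discs $S^\circ=R^\circ N$, where $R^\circ\sim I+\sum_{j\ge1}R_jk^{-j}$ uniformly. The $R_j$ are given by the recursion \eqref{rec}. They depend only on the end points, the polynomials $h_e$ and the phases $k\Omega$ modulo $1$, and do so continuously.

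(b) In $O_e$ we have $S^\circ=K_eD^{-\sigma_3/4}O(1)$, where $K_e$ is constant in $z$, bounded, and has determinant $1$.

(c) If $q=1$, then $\widehat R_j$ is diagonal for even $j$ and off-diagonal for odd $j$. Moreover, $UK_b$ is diagonal and $UK_a$ is off-diagonal.
\end{lemma}

The main estimate concerns $R=S(S^\circ)^{-1}$ and $\Xi=(S^\circ)^{-1}S$.

\begin{proposition}\label{p:main}
We have $\Xi=I+O(k^{1-2r/3}\log^2k)$ uniformly in $z$, and $R(\pm i)=I+O(\E_r'(k))$. If $q=1$, the diagonal entries of $\widehat R(\pm i)-I$ are $O(\E_r(k))$.
\end{proposition}

\noindent\textit{Proof of Proposition~\ref{p:main}.} We assume here that $r$ is not a half-integer; the other case is treated in Section~\ref{s:aux}. Put $\W=W-W^\circ$, which has compact support. We claim that
\begin{equation}\label{W}
|\W|\le Ck\Delta^{r-1}e^{-ck\Delta\sqrt d}.
\end{equation}
For the terms containing $\eta\,\db\phi$ this follows from \eqref{ext} and Lemma~\ref{l:eq}(b). The terms containing $\db\eta$ are $O(e^{-ck})$ outside the discs, and $\Delta\ge c$ on that part of their support. In the discs we have
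\begin{equation}\label{dphi}
d\phi=Xh\,dz+O(|y|^{r-1})\,dy,
\end{equation}
so $\phi-\phi^\circ=O(d^r)$ by Lemma~\ref{l:eq}(c). There these terms are at most $Cd^{-1}kd^re^{-ckd^{3/2}}$, and $\Delta\ge cd$. This proves \eqref{W}.

For $x\in\sigma$ we have $\Delta=|y|$ and $d\ge\max(d(x),|y|)$, so $\int|\W|\,dy\le Ck^{1-r}D(x)^{-r/2}$. For $x\notin\sigma$ we have $\Delta=d$, and this region contributes at most $Ck^{-(2r-1)/3}$ to $\iint|\W|$. Therefore
\begin{equation}\label{I}
\iint|\W|\,dA\le C\E_r(k),\qquad\iint|\W|D^{-1/2}dA\le Ck^{-2(r-1)/3}.
\end{equation}
Since $d\ge\Delta\ge|y|$, we also have $|\W|\le Ck^{(5-2r)/3}e^{-ck|y|^{3/2}}$. Integrating first in $\re\zeta$, we obtain
\begin{equation}\label{I2}
\sup_z\iint\frac{|\W(\zeta)|}{|z-\zeta|}\,dA\le Ck^{1-2r/3}\log k .
\end{equation}

For fixed $k$ the matrix $R$ is bounded, continuous away from the end points, and tends to $I$ at infinity. Also $\db R=S^\circ\Xi\W(S^\circ)^{-1}$. By the Cauchy--Pompeiu formula,
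\begin{equation}\label{CP}
R(z)=I+\frac1\pi\iint\frac{S^\circ(\zeta)\Xi(\zeta)\W(\zeta)S^\circ(\zeta)^{-1}}{z-\zeta}\,dA(\zeta).
\end{equation}
Lemma~\ref{l:model} gives
\begin{equation}\label{ker}
|S^\circ(z)^{-1}S^\circ(\zeta)|^2\le C\Big(1+\frac{|z-\zeta|}{\sqrt{D(z)D(\zeta)}}\Big).
\end{equation}
Indeed, if both points lie in one disc, the left side is at most $C(D(z)+D(\zeta))/\sqrt{D(z)D(\zeta)}$, and $(\sqrt{D(z)}-\sqrt{D(\zeta)})^2\le|z-\zeta|$. Otherwise either $|z-\zeta|\ge\delta/2$, or $d\ge\delta/2$ at both points, and $|S^\circ|\le CD^{-1/4}$ suffices.

Conjugate \eqref{CP} by $S^\circ(z)$. By \eqref{I}, \eqref{I2}, \eqref{ker} and $D(z)^{-1/2}\le k^{1/3}$,
\[
\sup|\Xi-I|\le Ck^{1-2r/3}\log k\,\sup|\Xi|.
\]
Since $r>3/2$ and $\sup|\Xi|<\infty$, the first claim follows. The numerator in \eqref{CP} is now $O(|\W|D^{-1/2})$, and the second claim follows from \eqref{I}. For $q=1$ the numerator conjugated by $U$ equals, in $O_e$,
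\[
(UK_e)D^{-\sigma_3/4}\,O(|\W|)\,D^{\sigma_3/4}(UK_e)^{-1}.
\]
By Lemma~\ref{l:model}(c) its diagonal entries are $O(|\W|)$. Outside the discs all its entries are $O(|\W|)$. So the third claim follows from \eqref{I} as well. \done

\noindent\textit{Proof of Theorem~\ref{t:many}.} At $\pm i$ we have $T=S=RR^\circ N$. Hence
\begin{equation}\label{G}
T(-i)^{-1}T(i)=N(-i)^{-1}GN(i),\qquad G=R^\circ(-i)^{-1}R(-i)^{-1}R(i)R^\circ(i).
\end{equation}
Since $g(i)-g(-i)=i\pi+i\int\lambda\,d\mu_t$,
\[
\alpha=(-1)^ke^{ik\int\lambda\,d\mu_t}\big(N(-i)^{-1}GN(i)\big)_{11}.
\]
We insert Lemma~\ref{l:model}(a) and Proposition~\ref{p:main}, and use Lemma~\ref{l:red} and $k=tn$. This gives \eqref{many}. For $q=1$ the entries $11$ and $22$ of $N(-i)^{-1}GN(i)$ are, with the upper and the lower sign respectively,
\begin{equation}\label{entries}
\tfrac12\big(e^{-i\theta/2}\widehat G_{11}+e^{i\theta/2}\widehat G_{22}\big)\pm\tfrac i2\big(\nu\widehat G_{12}-\nu^{-1}\widehat G_{21}\big).
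\end{equation}
Taking $G=I$ we get $B_0=\cos(\theta/2)$. \done

\noindent\textit{Proof of Theorem~\ref{t:one}.} By Lemma~\ref{l:red}, $|\alpha|^2=M_{11}M_{22}$ is the product of the two entries \eqref{entries}:
\begin{equation}\label{mod}
4|\alpha|^2=\big(e^{-i\theta/2}\widehat G_{11}+e^{i\theta/2}\widehat G_{22}\big)^2+\big(\nu\widehat G_{12}-\nu^{-1}\widehat G_{21}\big)^2 .
\end{equation}
Let $G^\circ=R^\circ(-i)^{-1}R^\circ(i)$. By Lemma~\ref{l:model}(c), the diagonal entries of $\widehat G^\circ$ expand in even powers of $1/k$, and the off-diagonal entries in odd powers. By Proposition~\ref{p:main}, the off-diagonal entries of $\widehat G-\widehat G^\circ$ are $O(\E_r')$, and the diagonal ones are $O(\E_r+\E_r'^2+\E_r'/k)$. Replacing $G$ by $G^\circ$ therefore changes \eqref{mod} by $O(\E_r+\E_r'^2+\E_r'/k)$, which is $O(\E_r)$ because $r>3/2$.

After the replacement, \eqref{mod} expands in powers of $k^{-2}$ with leading term $4\cos^2(\theta/2)>0$. Taking the square root we get \eqref{main}. For even $V$ the coefficient $\alpha_k^{(n)}$ is real and $\int\lambda\,d\mu_t=0$, so \eqref{many} gives its sign. Formula \eqref{A1} is derived in Section~\ref{s:aux}. \done

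\noindent\textit{Proof of Corollary~\ref{c:four}.} The first claim is Theorem~\ref{t:one} with $r=4$. By Lemma~\ref{l:eq}(d), $\theta_t\in C^3$, so it remains to compute $\theta_1'$. Here $b=-a=\tan(\theta/2)$ and $\nu=1$. Comparing the two forms of the density we get $h(b)=\sqrt2P(\theta)/(\pi(1+b^2)^2)$. Then \eqref{speed} and $b'=(1+b^2)\theta'/2$ give $\theta_1'/2=\pi\sqrt2/(P(\theta)\sin(\theta/2))$. \done

For the lower bounds we need the response of $\alpha$ to a change of the weight. Let $q=1$ and $t=1$, let $V$ be $C^\infty$, and put
\[
v(x)=Ue^{-k\ell\sigma_3/2}Y(x)\binom10w(x)^{1/2},\quad v^\perp=(-v_2,v_1),\quad\Gamma=-iv_1v_2,\quad\vartheta=2\pi\Omega .
\]

\begin{lemma}\label{l:pert}
(a) For $\Delta<\delta$ we have $|v|^2\le CD^{-1/2}e^{-k\re\phi}$. As $kd^{3/2}\to\infty$,
\[
\Gamma=\cos k\vartheta+o(1)\ \text{on }\sigma,\qquad\Gamma=\big(\tfrac12+o(1)\big)e^{-k\re\phi}\ \text{off }\sigma .
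\]
Off $\sigma$ and for bounded $\xi$ we have $\Gamma=-2\pi\Ai(\xi)\Ai'(\xi)+o(1)$ as $k\to\infty$. If moreover $x>b$, then $v_1=k^{1/6}(C_b\Ai(\xi)+o(1))$ with $C_b>0$, and $v_2=O(k^{-1/6})$.

(b) Let $p>-1$ be Lipschitz and supported in $\{\Delta<\delta\}$. Suppose that
\[
J=\int|p||v|^2dx\quad\text{and}\quad\kappa=\min\big(\|p\|_\infty,\|p|v|^2\|_\infty\big)
\]
are small. Replace $w$ by $(1+p)w$, keeping $g,\ell,N$ fixed, and define $G$ by the first equation in \eqref{G}. Then, up to $O(J(\kappa+J+1/k))$, the quantities $\widehat G$ and $|\alpha|^2$ change by
\[
\frac1\pi\int\frac{p\,vv^\perp}{1+x^2}\,dx\qquad\text{and}\qquad-\frac{\sin\theta}\pi\int\frac{p\,\Gamma}{1+x^2}\,dx .
\]
\end{lemma}

\noindent\textit{Proof of Theorem~\ref{t:sharp}.} We take $k=n$ and start from $V_0=-2\cos\lambda$, which satisfies C1--C3 with $\sigma_1=[-\pi/2,\pi/2]$ (see [\onlinecite{BDJ}]). Adding a function $\Theta(x)$ to $Q$ corresponds to $p=e^{-k\Theta}-1$. Fix $\chi_0\in C_c^\infty(1,2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[4/3,5/3]$. The values of $r$ listed in the definition of $\E_r$ as $\frac72,\frac{13}2,\dots$ for (i), and in that of $\E_r'$ as $\frac52,\frac{11}2,\dots$ for (ii), are treated in Section~\ref{s:aux}. Here we treat all other values.

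(i) Fix $r'\in(3/2,r)$, and let $V$ be an even $C^\infty$ potential in a small $C^{r'}$ neighborhood of $V_0$. Put $\chi_k=(1-\chi(k^{1/2}d))\chi(k^{1/4}d)\mathbf 1_\sigma$. We choose an even function $\Theta$ according to the table, whose last two columns are upper bounds up to constants:
\[
\begin{array}{l|l|l|l}
&\Theta&\kappa&J\\ \hline
r>2&k^{-2r/3}\chi_0(k^{2/3}(|x|-b))&k^{1-2r/3}&k^{-2(r-1)/3}\\
r=2&k^{-2}d^{-1}\chi_k\cos k\vartheta&k^{-1/2}&k^{-3/4}\\
r<2&k^{-r}\chi(4|x|/b)\cos k\vartheta&k^{1-r}&k^{1-r}
\end{array}
\]
In each case $J(\kappa+J+1/k)=o(\E_r(k))$. By Lemma~\ref{l:pert}(a), $|\int p\,\Gamma(1+x^2)^{-1}dx|\ge c\E_r(k)$ for large $k$. In the first case we use $\Ai\Ai'<0$ on $(0,\infty)$. In the other two the main term is an integral of $\cos^2k\vartheta$, and $|\vartheta'|\asymp\sqrt d$. Since $\|\Theta\|_{C^{r'}}\to0$, Lemma~\ref{l:red} applies uniformly to the perturbed potentials. Thus $|\alpha_k^{(k)}|$ changes by at least $c\E_r(k)$.

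The sum in \eqref{main} changes by $o(\E_r(k))$. For $r>2$ it does not change at all, since $\Theta\ge0$ vanishes on $\sigma$, so that $\mu$ and the $h_e$ are unchanged. For $r\le2$ it is $\cos(\theta/2)$. By \eqref{plem} below, the equations \eqref{sys} for $a,b$ involve $Q$ only through $\int_\sigma Q'x^j|X|^{-1}dx$, $j=0,1$. Integration by parts and the implicit function theorem show that $a,b$ move by $O(\int|\Theta|d^{-3/2}dx)$. This is $O(k^{-5/4})$ for $r=2$ and $O(k^{-r})$ for $r<2$.

Consequently, for every large $k$, the remainder is at least $c\E_r(k)$ in modulus for one of the two potentials, with or without $\Theta$. The constant $c$ and the bound $\|\Theta\|_{C^r}\le C$ do not depend on $V$; only the threshold for $k$ does.

We iterate this step along a sequence $k_j$, each time keeping a potential with the large remainder. If $k_j$ grows fast enough, all the potentials stay in the chosen neighborhood, and the later steps change the remainder at $k_j$ by less than $c\E_r(k_j)/2$. The limit potential is in $C^r$. Indeed, for $r\ge2$ the perturbations have disjoint supports. For $r<2$ they form a lacunary series with $\|\Theta'\|_\infty\le Ck^{1-r}$ and $\|\Theta''\|_\infty\le Ck^{2-r}$. By Lemma~\ref{l:eq} the limit satisfies C1--C2.

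(ii) We repeat the construction with $\Theta=k^{-2r/3}\chi_0(k^{2/3}(x-b))$. The measure $\mu$ is unchanged and $\kappa\to0$. By Lemma~\ref{l:pert}, the change of $\widehat G_{12}$ has the exact order $k^{-2(r-1)/3}$, and the changes of the other entries are of smaller order. So by \eqref{entries}, $\alpha$ changes by at least $ck^{-2(r-1)/3}$.

(iii) Let $V$ be an even $C^\infty$ potential satisfying C1--C2 and equal to $V_0$ near $\sigma$. For small $s>0$ and large $\tau$ put
\[
\Theta=-(\re\phi-\tau/k)\,\chi_0((|x|-b)/s).
\]
This preserves $\mu$ and C2. For large $k$ we have $0\le pe^{-k\re\phi}\le e^{-\tau}$, and $pe^{-k\re\phi}\ge e^{-\tau}/2$ where $\chi_0=1$. By Lemma~\ref{l:pert}, the main term in the change of $|\alpha|^2$ is at least $c_se^{-\tau}$ in modulus, and the error is at most $C_s(e^{-2\tau}+1/k)$. Fix $\tau$ large. Then the perturbed coefficient satisfies $\big||\alpha_k^{(k)}|-\cos(\theta/2)\big|\ge c'>0$ for all large $k$. Choose such a $k$ with $\gamma_k<c'/2$.

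We repeat this with $s\to0$ so fast that the supports are disjoint and the later steps change this $\alpha_k^{(k)}$ by less than $c'/2$. Since $\re\phi$ is $d^{3/2}$ times a smooth function, the perturbations are uniformly bounded in $C^{3/2}$. So their sum is in $C^{3/2}$. \done

\section{Auxiliary results}\label{s:aux}

\noindent\textit{Proof of Lemma~\ref{l:eq}.} (a) For arbitrary $e_1<\dots<e_{2q}$ near the end points of $\sigma_1$, define $h$ by \eqref{h} and put $F=(\partial_x\widetilde Q-Xh)/2$. By \eqref{ext},
\begin{equation}\label{om}
|\omega|\le C|y|^{r-2}d^{-1/2}\le C|y|^{r-5/2}.
\end{equation}
As $r>3/2$, the integral in \eqref{h} converges uniformly. So $h$ is continuous in $z$, the $e_j$ and $Q$; it is real on $\mathbb R$, and $\db h=\omega$. Hence $F$ is analytic off the intervals and bounded near them. On them $F_++F_-=Q'$ and $F_+-F_-=-X_+h$. Consider the $2q$ real equations
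\begin{equation}\label{sys}
F(z)=z^{-1}+O(z^{-2})\quad(z\to\infty),\qquad\int_{e_{2j}}^{e_{2j+1}}Xh\,dx=0\quad(1\le j<q).
\end{equation}
They hold at $t=1$ for the true end points. Indeed, $\mu$ has a bounded density and $g_+'+g_-'=Q'$ a.e. on $\sigma$. So $(g'-F)/X$ is entire and vanishes at infinity, and $F=g'$. The integrals vanish because $u$ has the same value at all end points. Condition C2 now gives $h\ne0$ on $\sigma$.

Since $|y|^{r-2}d^{-3/2}$ is locally integrable, we may differentiate \eqref{h} and get
\begin{equation}\label{de}
\partial_{e_j}(Xh)(z)=-\frac{h(e_j)X(z)}{2(z-e_j)}.
\end{equation}
Thus \eqref{sys} is a $C^1$ system in the $e_j$ and $Q$. Its Jacobian in the $e_j$ is nonzero, by a standard argument (cf. [\onlinecite{KMc}]). A null vector $(c_j)$ gives a real polynomial $\mathcal P$ with $\sum_jc_jh(e_j)X/(z-e_j)=\mathcal P/X$. This function is $O(z^{-2})$, so $\deg\mathcal P\le q-2$. Its integral over each of the $q-1$ gaps vanishes, so $\mathcal P$ has $q-1$ zeros. Hence $\mathcal P=0$ and all $c_j=0$.

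The implicit function theorem solves \eqref{sys} for all nearby $Q$. For the solution, $F$ is the Cauchy transform of the density $(2\pi i)^{-1}X_+h$, which is positive by continuity and has mass $1$. The corresponding function $u$ is constant on the intervals. Just outside them $u'=Xh$, so $u$ grows like $d^{3/2}$. Farther away it exceeds this constant by at least $c$, by C2 and continuity. So this measure is the equilibrium measure. This proves (a) and the stability statement.

(b) Formula \eqref{dphi} follows from (a) and \eqref{ext}. For $x\in\sigma$ and small $y>0$, the argument of $Xh$ differs from $\pi/2$ by at most $\pi/4+o(1)$. Hence $\partial_y\re\phi\le-c\sqrt d+Cy^{r-1}\le-c\sqrt d/2$, and we integrate in $y$. The case $y<0$ follows by symmetry. For $x\notin\sigma$ we integrate \eqref{dphi} along the segment from the nearest end point. It makes an angle $\gamma\le\pi/4$ with the real axis, and $\re\phi=(C_e\cos(3\gamma/2)+o(1))d^{3/2}$ with $C_e>0$.

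(c) Let $l$ be the least integer with $l\ge r-3/2$. Insert
\[
\frac1{z-\zeta}=-\sum_{j<l}\frac{(z-e)^j}{(\zeta-e)^{j+1}}+\frac{(z-e)^l}{(\zeta-e)^l(z-\zeta)}
\]
into \eqref{h}. By \eqref{om} the integrals in the sum converge uniformly; they define $h_e$. If $l>r-3/2$, the last term contributes $O(|z-e|^{r-3/2})$, by \eqref{om} and scaling. If $l=r-3/2$, put $s=|z-e|$. The region $|\zeta-e|\le2s$ contributes $O(s^l)$. In the rest we use $(z-\zeta)^{-1}=-(\zeta-e)^{-1}+O(s|\zeta-e|^{-2})$. This gives the claim with $c_e(s)=-\pi^{-1}\iint_{|\zeta-e|>s}\omega(\zeta)(\zeta-e)^{-l-1}dA$.

(d) The function $\Upsilon=\partial_t(2tg')-2z/(1+z^2)$ satisfies $\Upsilon_++\Upsilon_-=0$ on $\sigma$. It is $O(z^{-2})$ at infinity, has residues $-1$ at $\pm i$, and is $O(d^{-1/2})$ at $a,b$ by \eqref{de}. Hence
\[
X\Upsilon=-\frac{X(i)}{z-i}-\frac{X(-i)}{z+i}.
\]
By \eqref{de} the left side tends to $tb'h(b)(b-a)/2$ as $z\to b$. The right side tends to $2\re\beta(i)^{-2}$. The point $a$ is handled in the same way, and \eqref{speed} follows. Finally, by \eqref{om}, $h(a)$ and $h(b)$ are $C^j$ functions of $(a,b,t)$ if $r>j+3/2$. Then \eqref{speed} gives $a,b\in C^{j+1}$.

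We also record that for $q=1$ the Plemelj formulas give
\begin{equation}\label{plem}
F(z)=\frac{X(z)}{2\pi i}\int_a^b\frac{Q'(s)\,ds}{X_+(s)(s-z)},\qquad h(x)=\frac1\pi\,\mathrm{p.v.}\!\int_a^b\frac{Q'(s)\,ds}{|X(s)|(s-x)}\quad(a<x<b).
\end{equation}
\done

\noindent\textit{Proof of Lemma~\ref{l:red}.} The symmetry $\overline{Y(\bar z)}=\sigma_3Y(z)\sigma_3$ gives $\overline M=\sigma_3M^{-1}\sigma_3$, so $M_{22}=\overline{M_{11}}$.

Next we identify $\alpha$; this is a form of the formula for ratios of characteristic polynomials in [\onlinecite{BDS}]. The polynomial $\mathcal P(x)=(Y(-i)^{-1}Y(x))_{11}$ has degree at most $k$, and $\mathcal P(-i)=1$. The Cauchy transform of $\mathcal Pw$ is $(Y(-i)^{-1}Y(z))_{12}$, which vanishes at $-i$ and is $O(z^{-k})$ at infinity. Hence $\mathcal Pw/(x+i)$ is orthogonal to all polynomials of degree less than $k$. With $e^{i\lambda}=(i-x)/(i+x)$, the function $(2i/(x+i))^k\mathcal P(x)$ is a monic polynomial of degree $k$ in $e^{i\lambda}$. The orthogonality just found says that it is the orthogonal polynomial for the weight $\eta e^{-nV}d\lambda$. Its value at the origin is $\mathcal P(i)=\alpha$.

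It remains to remove $\eta$. By Heine's formula, $\alpha_k^{(n)}$ is the mean of $\prod_j(-e^{i\lambda_j})$ for the density proportional to $\prod_{j<j'}(x_j-x_{j'})^2\prod_je^{-kQ(x_j)}$. So it suffices to show that some $x_j$ lies in $\{\Delta>\delta\}$ with exponentially small probability.

Let $\mathcal P$ now be any polynomial of degree at most $k$, and let $|\mathcal P|^2e^{-kQ}$ attain its maximum over $\sigma$ at $x_0$. By the maximum principle, $|\mathcal P|e^{-k\re g}$ is largest at $x_0$. Since $\re g$ is Lipschitz, $|\mathcal P|\le C|\mathcal P(x_0)|$ for $|z-x_0|\le1/k$. By Cauchy's estimate, $|\mathcal P|\ge|\mathcal P(x_0)|/2$ for $|z-x_0|\le c/k$. As $Q$ is Lipschitz near $\sigma$, we get
\[
|\mathcal P(x)|^2e^{-kQ(x)}\le Ck\,e^{-k(u(x)-\min u)}\int_{\Delta\le\delta}|\mathcal P|^2e^{-kQ}dx .
\]
Apply this to $(x+i)$ times a polynomial of degree less than $k$. By the extremal property of the reproducing kernel, the one-point function is at most $Ck(1+x^2)^{-1}e^{-k(u-\min u)}$, which finishes the proof. Only the Lipschitz bounds and the bound $u-\min u\ge c$ for $\Delta\ge\delta$ were used. So the estimate is also uniform for the perturbations in the proof of Theorem~\ref{t:sharp}(iii). \done

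\noindent\textit{Proof of Lemma~\ref{l:model}.} We use the Airy parametrix of [\onlinecite{DKMVZ}]. Put $\mathcal A_j(\xi)=e^{2\pi ij/3}\Ai(e^{2\pi ij/3}\xi)$. Let $\Psi$ have first row $\sqrt{2\pi}(\mathcal A_0,-\mathcal A_2)$ for $\mathrm{Im}\,\xi>0$ and $\sqrt{2\pi}(\mathcal A_0,\mathcal A_1)$ for $\mathrm{Im}\,\xi<0$. Let its second row be $-i\,d/d\xi$ of the first. Then $\det\Psi=1$ and $\Psi_+=\Psi_-(I+E_{12})$.

Let $e$ be a right end point. At a left end point $\Psi$, $U$ and the $C_j$ below are to be conjugated by $\sigma_3$. Put
\[
\Psi_\eta=\Psi(\xi)\big(I\mp\eta_1E_{21}\mp\tfrac12\eta_2E_{12}\big),\qquad Z=\tfrac23\xi^{3/2}.
\]
The matrix $\Psi_\eta$ is bounded for bounded $\xi$. The expansions of $\Ai$ and $\Ai'$ give, as $\xi\to\infty$,
\begin{equation}\label{airy}
\Psi_\eta e^{Z\sigma_3}\sim\xi^{-\sigma_3/4}\Big(\sum_{j\ge0}C_jZ^{-j}\Big)U.
\end{equation}
Here $C_j=\mathrm{diag}(\mathsf u_j,\mathsf v_j)$ for even $j$ and $C_j=i\mathsf u_jE_{12}-i\mathsf v_jE_{21}$ for odd $j$, where $\mathsf u_j,\mathsf v_j$ are the usual Airy coefficients and $\mathsf u_0=\mathsf v_0=1$. The expansion is uniform in all directions, because the terms containing $\eta$ are exponentially small where $0<\eta<1$. Define
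\[
H_e=Ne^{\pm\pi ik\Omega(e)\sigma_3}U^{-1}f^{\sigma_3/4},\qquad\Lambda=H_ek^{\sigma_3/6}\Psi_\eta e^{k\phi^\circ\sigma_3/2}.
\]
The matrix $H_e$ has no jumps and is $O(d^{-1/2})$. So it is analytic in $O_e$, and bounded by the maximum principle. We have $\Psi_\eta e^{k\phi^\circ\sigma_3/2}=\Psi e^{k\phi^\circ\sigma_3/2}L^\circ$. Hence the computation that gave \eqref{jumps} shows that $\Lambda$ has the jumps of $N$, and $\db\Lambda=\Lambda W^\circ$. By \eqref{airy}, in the Lipschitz norm on $\partial O_e$,
\[
\Lambda N^{-1}\sim I+\sum_{j\ge1}J_jk^{-j},\qquad J_j=\big(\tfrac23f^{3/2}\big)^{-j}H_ef^{-\sigma_3/4}C_jf^{\sigma_3/4}H_e^{-1}.
\]

Orient the circles clockwise. The Cauchy operator is bounded in H\"older spaces. So for large $k$ the problem $R_+^\circ=R_-^\circ\Lambda N^{-1}$ on the circles, $R^\circ(\infty)=I$, is solved by a Neumann series. Its solution has determinant $1$, and $R^\circ\sim\sum_jR_jk^{-j}$ uniformly in the plane, with $R_0=I$ and
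\begin{equation}\label{rec}
R_j(z)=\frac1{2\pi i}\sum_e\int_{\partial O_e}\sum_{j'=1}^j\frac{R_{j-j',-}(\zeta)J_{j'}(\zeta)}{\zeta-z}\,d\zeta .
\end{equation}
Put $S^\circ=R^\circ\Lambda$ in the discs and $S^\circ=R^\circ N$ outside. This proves (a).

By \eqref{airy}, $\Lambda=H_eD^{-\sigma_3/4}O(1)$. With $K_e=H_e(e)$ we have $R^\circ H_e=K_e(I+O(D))$, and $D^{\sigma_3/4}(I+O(D))D^{-\sigma_3/4}=I+O(D^{1/2})$. This proves (b).

If $q=1$, then $UH_b=\beta^{-\sigma_3}f^{\sigma_3/4}$ is diagonal, and $UH_a=(-1)^k\beta^{-\sigma_3}U^2f^{\sigma_3/4}$ is off-diagonal. So $\widehat J_j$ is diagonal or off-diagonal together with $C_j$, and (c) follows from \eqref{rec} by induction. \done

\noindent\textit{Proof of Proposition~\ref{p:main} for half-integer $r$.} Let $l=r-3/2$. Now $\phi-\phi^\circ=O(d^r\log(1/d))$, so the integrals in \eqref{I} and \eqref{I2} acquire at most an extra factor $\log k$. This gives the claim about $\Xi$.

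Call a matrix admissible if it is $O(k^{-2(r-1)/3})$ and, when $q=1$, its conjugate by $U$ has diagonal entries $O(k^{-(2r-1)/3})$. Put $c_e=c_e(k^{-2/3})=O(\log k)$ and $\varphi=\int_e^zX(s)(s-e)^lds$. By Lemma~\ref{l:eq}(c),
\[
\phi-\phi^\circ=c_e\varphi+O\big(d^r(1+|\log(k^{2/3}d)|)\big).
\]
Expanding the exponentials, we get $\W=\frac12kc_e\varphi[W^\circ,\sigma_3]+\W'$ in $O_e$; outside the discs put $\W'=\W$. The two integrals \eqref{I} for $\W'$ are $O(k^{-(2r-1)/3})$ and $O(k^{-2(r-1)/3})$. So in \eqref{CP} with $z=\pm i$ we may drop $\W'$ and replace $\Xi$ by $I$, with an admissible error. Moreover,
\[
S^\circ[W^\circ,\sigma_3](S^\circ)^{-1}=R^\circ H_ek^{\sigma_3/6}(\db\Pi)k^{-\sigma_3/6}(R^\circ H_e)^{-1},\qquad\Pi=\Psi_\eta\sigma_3\Psi_\eta^{-1}.
\]
We replace $R^\circ H_e$ by $K_e$, $z-\zeta$ by $z-e$, and $\varphi$ by $C_ef^rf'$ with a suitable $C_e\ne0$. As in the proof of Lemma~\ref{l:model}(b), the relative errors are $O(D^{1/2})$. Since $W^\circ=O(d^{-1}e^{-ckd^{3/2}})$, they gain a factor $k^{-1/3}$ after integration and are admissible.

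The function $\xi^r\Pi$ has no jump on $\mathbb R$, and by \eqref{airy} it has an asymptotic Laurent series. Let $\mathcal Z_e$ be the coefficient of $\xi^{-1}$ in that series. Stokes' formula gives, for $z=\pm i$ and up to an admissible error,
\begin{equation}\label{res}
R(z)-I=k^{-(2r-1)/3}\sum_e\frac{C_ec_e}{2(z-e)}\,K_ek^{\sigma_3/6}\mathcal Z_ek^{-\sigma_3/6}K_e^{-1}.
\end{equation}
At a right end point, \eqref{airy} gives $\Pi_{12}\sim-i\sum_{j\ge0}\gamma_j\xi^{-1/2-3j}$ with $\gamma_0=1$, and $\Pi_{11}=-\Pi_{22}\sim\frac i2\Pi_{12}'$. Products of two Airy solutions satisfy $\mathcal F'''=4\xi\mathcal F'+2\mathcal F$, which shows by induction that all $\gamma_j>0$. Hence the entry $12$ of $\mathcal Z_e$ is nonzero exactly for $r=\frac52,\frac{11}2,\dots$, and its diagonal entries are nonzero exactly for $r=\frac72,\frac{13}2,\dots$. The same holds at a left end point. The entry $21$ gives an admissible term. Since $c_e=O(\log k)$, the proposition follows. \done

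\noindent\textit{Proof of Theorem~\ref{t:sharp} for the remaining $r$.} Let $\Theta$ be the sum of $(b-x)_+^r$, cut off near $b$, and a function in $C_c^\infty(a,b)$ chosen so that $\int_\sigma\Theta'x^j|X|^{-1}dx=0$ for $j=0,1$. Add a small multiple of $\Theta$ to the function $Q$ of $V_0$. By \eqref{plem} and Lemma~\ref{l:eq} we get a $C^r$ potential satisfying C1--C2, with the same end points.

Near $b$, the function $\Theta'/|X|$ is $(b-x)^l$ times a smooth nonvanishing function. So by \eqref{plem}, $h$ on $\sigma$ is a smooth function plus $(b-x)^l\log(b-x)$ times a smooth function that does not vanish at $b$. Hence $|c_b|\asymp\log k$ and $c_a=O(1)$ in \eqref{res}.

For $r=\frac52,\frac{11}2,\dots$, this gives $\widehat G_{12}-\widehat G^\circ_{12}$ the exact order $\E_r'$, while the other entries of $\widehat G-\widehat G^\circ$ are $o(\E_r')$. Now (ii) follows from \eqref{entries}. For $r=\frac72,\frac{13}2,\dots$, the diagonal entries of $\widehat G-\widehat G^\circ$ have the exact order $\E_r$ and are opposite up to $o(\E_r)$. Now (i) follows from \eqref{mod}, since $\sin\theta\ne0$. In both cases the omitted terms in the expansion of $G^\circ$ contain no logarithm, so they cannot cancel these contributions. \done

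\noindent\textit{Proof of Lemma~\ref{l:pert}.} (a) By the definitions of $T$ and $S$, for $\Delta<\delta$,
\[
v=US_+\binom{e^{ik\vartheta/2}}{e^{-ik\vartheta/2}}\ \text{on }\sigma,\qquad v=US_+\binom10e^{-k\phi_+/2}\ \text{off }\sigma .
\]
By Proposition~\ref{p:main}, $S=S^\circ(I+o(1))$. Since $|\Lambda|^2\le Ck^{1/3}$, we have $S=\Lambda(I+o(1))$ in the discs. By \eqref{airy}, $S=N(I+o(1))$ as $kd^{3/2}\to\infty$. For each of $U\Lambda$ and $UN$, the product of the norms of the two rows is bounded. So we may compute $v_1v_2$ from $UN=\beta^{-\sigma_3}U$, or from $U\Lambda=(UH_e)k^{\sigma_3/6}\Psi_\eta e^{k\phi^\circ\sigma_3/2}$, with the stated errors. This gives all the formulas.

(b) Mark the perturbed objects with a tilde, but keep the factor $w^{1/2}$ in $\tilde v$. The jump of $\mathcal R=U\widetilde TT^{-1}U^{-1}$ gives
\[
\mathcal R(z)=I+\frac1{2\pi i}\int\frac{p\,\tilde vv^\perp}{x-z}\,dx,\qquad\tilde v=\mathcal R_\pm v .
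\]
By the Christoffel--Darboux formula, $-v^\perp(x)v(x')/(2\pi i(x-x'))$ is the kernel of an orthogonal projection $\mathcal K$ in $L^2(\mathbb R)$. Therefore $\tilde v=v-\mathcal Kp\tilde v$. The norm of $|p|^{1/2}\mathcal K|p|^{1/2}$ is at most $\|p\|_\infty$. By the boundedness of the Hilbert transform it is also at most $C\|p|v|^2\|_\infty$. Hence $\||p|^{1/2}(\tilde v-v)\|_2\le C\kappa J^{1/2}$, and
\[
\mathcal R(-i)^{-1}\mathcal R(i)=I+\frac1\pi\int\frac{p\,vv^\perp}{1+x^2}\,dx+O(\kappa J+J^2).
\]
For smooth $V$ we have $RR^\circ=I+O(1/k)$ at $\pm i$, which gives the change of $\widehat G$. The diagonal entries of $vv^\perp$ are $-v_1v_2$ and $v_1v_2$. So \eqref{mod}, which remains valid for the perturbed weight, gives the change of $|\alpha|^2$. \done

\noindent\textit{Proof of formula \eqref{A1}.} We use the following case of Theorem 1.1 of Charlier [\onlinecite{Ch}] (see also [\onlinecite{BWW}]). Let $Q$ be real analytic on $\mathbb R$ with $Q/\log|x|\to\infty$. Let its equilibrium density be $(2\pi)^{-1}h(x)\sqrt{(b-x)(x-a)}$ with $h>0$ on $[a,b]$, and let the variational inequality be strict outside $[a,b]$. Then the $k\times k$ Hankel determinant of $e^{-kQ}$ satisfies
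\[
\log\mathcal H_k=C_Qk^2+k\log2\pi-\tfrac1{12}\log k-\tfrac1{24}\log\big(h(a)h(b)(b-a)^4\big)+C_0+o(1),
\]
where $C_0$ is an absolute constant.

Suppose first that $V(2\arctan x)$ is a polynomial. The Toeplitz determinant of $e^{-nV}d\lambda$ is $\mathcal D_k=2^{k^2}\mathcal H_k$. We use \eqref{speed} and the identity $(b-a)^2/|a'b'|=4\sin^2\theta/|\lambda_+'\lambda_-'|$. For fixed rational $t$ we get
\begin{gather*}
\log\mathcal D_k=n^2F_0(t)+k\log2\pi-\tfrac1{12}\log n+F_1(t)+o(1),\\
F_1=\frac1{24}\log\frac{|\lambda_+'\lambda_-'|}{\cos^2(\theta/2)\sin^2\theta}+\mathrm{const},
\end{gather*}
with some function $F_0$. On the other hand, by \eqref{main}, uniformly in $t$,
\[
\log\frac{\mathcal D_{k+1}\mathcal D_{k-1}}{\mathcal D_k^2}=\log\big(1-|\alpha_k^{(n)}|^2\big)=b_0(t)+\frac{b_1(t)+o(1)}{n^2},
\]
where $b_0=\log\sin^2(\theta/2)$ and $b_1=-2A_0A_1/\sin^2(\theta/2)$. Let $\mathcal B''=b_0$. The second difference in $k$ of $\log\mathcal D_k-n^2\mathcal B(k/n)$ is then $n^{-2}(b_1-b_0''/12+o(1))$. Fix rational $t$ and $\tau$, and sum this over $k=tn+j$, $|j|<\tau n$, with the weights $\tau n-|j|$. The terms of order $n^2$ must cancel, and the constant terms give
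\[
F_1(t+\tau)-2F_1(t)+F_1(t-\tau)=\int_{-\tau}^\tau(\tau-|s|)\Big(b_1-\frac{b_0''}{12}\Big)(t+s)\,ds .
\]
Hence $b_1=(F_1+b_0/12)''$, which is \eqref{A1}.

For general $V$ fix $r'\in(7/2,r)$. By uniqueness of asymptotic coefficients, $A_1$ is the same for $r$ and $r'$. Approximate $V(2\arctan x)$ near $\sigma$ in $C^{r'}$ by polynomials. Adding a high even power of a linear function makes them large away from $\sigma$, so Lemma~\ref{l:eq} applies to them. The functions $A_1$ converge uniformly by Lemma~\ref{l:model}(a), and $\lambda_\pm$ converge in $C^1$ by \eqref{speed}. So \eqref{A1} passes to the limit in the sense of distributions. Since $\lambda_\pm\in C^3$, it holds pointwise. \done

\end{document}
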